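# Thick shells and ambitable groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a topological group which is neither precompact nor ambitable is boundedly generated by short elements over a small subgroup, and yet has many double cosets. In particular, every nilpotent or balanced topological group is precompact or ambitable.

## 1. Introduction

The main result of this note is the following.

**Theorem 1.1.** *Let $G$ be a topological group which is neither precompact nor ambitable. Then there is an infinite cardinal $\mu$ such that $G$ is $\mu$-boundedly generated but not Roelcke $\mu$-narrow.*

It addresses a question that arose from the study of topological centres.

**Problem 1.2** (Pachl [11]). *Is every topological group either precompact or ambitable?*

We do not settle Problem 1.2 in full. Theorem 1.1 gives a positive answer outside one explicitly described class of groups, with no restriction on cardinality. Inside that class the problem remains open.

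All groups are Hausdorff. A *length* on $G$ is a continuous function $\ell\colon G\to[0,\infty)$ with $\ell(1)=0$, $\ell(g^{-1})=\ell(g)$ and $\ell(gh)\le\ell(g)+\ell(h)$. It determines a left-invariant pseudometric $d(x,y)=\ell(x^{-1}y)$ and balls $B(t)=\{g:\ell(g)<t\}$. Every neighbourhood of $1$ contains the ball $B(1)$ of some length.

Let $\mathrm{Lip}(\ell)$ be the set of functions $G\to[0,1]$ that are $1$-Lipschitz for $d$. Let $\mathrm{LUC}(G)$ be the space of bounded real functions that are uniformly continuous for the uniformity generated by all these pseudometrics. Call $f\in\mathrm{LUC}(G)$ *$\ell$-universal* if for every $u\in\mathrm{Lip}(\ell)$, finite $F\subseteq G$ and $\varepsilon>0$ there is $z\in G$ with
$$|f(zx)-u(x)|<\varepsilon\qquad(x\in F).$$
The group is *ambitable* if every length has a universal function. (Pachl uses right-invariant pseudometrics; inversion interchanges the two conventions.)

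For an infinite cardinal $\mu$, we say that $G$ is:

1. *$\mu$-narrow* if for every neighbourhood $U$ of $1$ there is a set $P$ with $|P|\le\mu$ and $G=PU$;
2. *Roelcke $\mu$-narrow* if the same holds with $G=UPU$;
3. *$\mu$-boundedly generated* if for every length there are a subgroup $H$ with $|H|\le\mu$ and positive reals with $t_1+\dots+t_n<1$ such that
$$G=H\,B(t_1)\,H\,B(t_2)\cdots H\,B(t_n)\,H.$$

Clearly (1) implies (2), and (2) implies (3).

Ambitability originates in the problem of describing the topological centre of the convolution algebra $\mathrm{LUC}(G)^*$. This problem goes back to Csiszár [2], and Lau [6] solved it for locally compact groups. Neufang [9] gave a proof by factorising bounded families of functions through a single function. Ferri and Neufang [3] took this approach beyond the locally compact case; see also [4].

Pachl [11] isolated the property that makes the approach work. He showed that for an ambitable group the topological centre of $\mathrm{LUC}(G)^*$ consists of the uniform measures, and that of the uniform compactification is the completion [11, Corollary 5.4]. He also proved that every locally $\aleph_n$-narrow group, $n<\omega$, is precompact or ambitable. A positive answer to Problem 1.2 would moreover show that uniquely amenable groups are precompact, which was asked in [8]; see [12].

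These arguments list the finite patterns that have to be realised and place them at mutually distant locations. They need at least as many locations at one fixed scale as there are patterns at all scales together. This fails if the number of $r$-balls needed to cover $G$ keeps growing as $r\to0$, for instance through $\aleph_1,\aleph_2,\ldots$. We treat that case with a partial colouring of $G$ in which every finite set has a translate in every colour.

Recall that a group is *balanced* if $1$ has a base of conjugation-invariant neighbourhoods. Let $Z_n(G)$ be the $n$-th term of the upper central series.

**Corollary 1.3.** *If $G/Z_n(G)$ is balanced for some $n<\omega$, then $G$ is precompact or ambitable. This applies to all nilpotent groups and to all balanced groups.*

By Theorem 1.1, what remains of Problem 1.2 is the following.

**Problem 1.4.** *Suppose that $G$ is $\mu$-boundedly generated but not Roelcke $\mu$-narrow. Is $G$ ambitable?*

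We do not know the answer to Problem 1.2 even for solvable groups.

## 2. Covering numbers and thick sets

For a length $\ell$ and $r>0$, let $\kappa_\ell(r)$ be the least size of a set $P$ with $G=PB(r)$.

Call $T\subseteq G$ *thick* if for every finite $F\subseteq G$ there is $z$ with $zF\subseteq T$. Call it *left thick* if for every finite $F$ there is $z$ with $Fz\subseteq T$. Thus $T$ is left thick exactly when $T^{-1}$ is thick.

We need two classical facts, due respectively to Brown [1] (see also [5]) and, in essence, to Neumann [10].

**Lemma 2.1.** *If $G=C_1\cup\dots\cup C_k$, then $DC_j$ is left thick for some $j$ and some finite $D\subseteq G$.*

*Proof.* By induction, it suffices to show the following: if $D$ is finite and $D(C\cup C')$ is left thick but $DC$ is not, then $D'C'$ is left thick for some finite $D'$.

Choose a finite $Q_0$ with $Q_0y\not\subseteq DC$ for all $y$. Given a finite $Q$, find $y$ with $Q_0Qy\subseteq D(C\cup C')$. For each $q\in Q$ the set $Q_0qy$ meets $DC'$. Hence $Qy\subseteq Q_0^{-1}DC'$. ∎

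**Lemma 2.2.** *Let $\lambda\le\kappa_\ell(2)$ be infinite, let $|P|<\lambda$, and let $F\subseteq G$ be finite. Then $zF\cap PB(1)=\emptyset$ for some $z\in G$.*

*Proof.* Otherwise $G=P(A_1\cup\dots\cup A_k)$, where each $A_j$ has the form $B(1)x^{-1}$ with $x\in F$. Take such a cover with $k$ least, allowing any set $P$ of size less than $\lambda$.

Since $A_1A_1^{-1}\subseteq B(2)$, there is $g\notin PA_1A_1^{-1}$. Then $gA_1\cap PA_1=\emptyset$, so $k>1$ and $A_1\subseteq g^{-1}P(A_2\cup\dots\cup A_k)$. Therefore
$$G=(P\cup Pg^{-1}P)(A_2\cup\dots\cup A_k),$$
contradicting the choice of $k$. ∎

The next lemma is the packing argument of [9, 11], with the patterns counted up to translation.

**Lemma 2.3.** *Let $\lambda\le\kappa_\ell(2)$ be infinite. Suppose that $\mathcal F$ is a family of at most $\lambda$ nonempty finite sets such that, for every finite $F\subseteq G$ and $\varepsilon>0$, some translate $wF$ is contained in $F'B(\varepsilon)$ for some $F'\in\mathcal F$. Then there is an $\ell$-universal function.*

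*Proof.* List as $(F_\alpha,p_\alpha)_{\alpha<\lambda}$ all pairs with $F_\alpha\in\mathcal F$ and $p_\alpha\colon F_\alpha\to\mathbb Q\cap[0,1]$. Using Lemma 2.2, recursively choose $z_\alpha$ so that the sets $z_\alpha F_\alpha$ are at mutual distance at least $1$. Put
$$f(x)=\min\Bigl\{1,\ \inf_{\alpha<\lambda,\ y\in F_\alpha}\bigl(p_\alpha(y)+d(x,z_\alpha y)\bigr)\Bigr\}.$$
This function is $1$-Lipschitz.

Given $u\in\mathrm{Lip}(\ell)$, a finite $F$ and $\varepsilon>0$, choose $w$ and $F'$ as in the hypothesis. Put $u'(y)=u(w^{-1}y)$, so that $u'\in\mathrm{Lip}(\ell)$. Choose $\alpha$ such that $F_\alpha=F'$ and $p_\alpha$ is within $\varepsilon$ of $u'$ on $F'$.

For $y\in F'$ we have $f(z_\alpha y)\le u'(y)+\varepsilon$. In the infimum defining $f(z_\alpha y)$, the terms with index $\alpha$ are at least $u'(y)-\varepsilon$, and all other terms are at least $1$. So $|f(z_\alpha y)-u'(y)|\le\varepsilon$. Consequently $|f(z_\alpha wx)-u(x)|\le3\varepsilon$ for $x\in F$. ∎

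If $\ell\le\ell'$, then every $\ell'$-universal function is $\ell$-universal. We may therefore enlarge a length whenever convenient.

**Lemma 2.4.**

(a) *If $\kappa_\ell(r)$ has the same infinite value for all sufficiently small $r$, then there is an $\ell$-universal function.*

(b) *If $G$ is Roelcke $\mu$-narrow but not $\mu$-narrow, then $G$ is ambitable.*

*Proof.* (a) After multiplying $\ell$ by a large constant, we have $\kappa_\ell(r)=\lambda$ for all $r\le2$. There is then a $d$-dense set of size $\lambda$. Apply Lemma 2.3 to its nonempty finite subsets.

(b) Enlarge the given length so that $\kappa_\ell(2)>\mu$. We claim that for every $k$ and $\varepsilon>0$ there is a set of at most $\mu$ many $k$-tuples such that every $k$-tuple has a translate coordinatewise within $\varepsilon$ of one of them. Lemma 2.3 then applies with $\lambda=\mu$.

The claim is trivial for $k=1$. Take such a set for $k$ and $\varepsilon/2$. For each of its members $\bar a$, choose a symmetric neighbourhood $U\subseteq B(\varepsilon)$ with $d(va_j,a_j)<\varepsilon/2$ for all $v\in U$ and all $j$. Write $G=UP_{\bar a}U$ with $|P_{\bar a}|\le\mu$.

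Suppose that $\bar x$ is within $\varepsilon/2$ of $\bar a$, and let $x\in G$. Write $x=vpv'$ with $v,v'\in U$ and $p\in P_{\bar a}$. Then $v^{-1}(\bar x,x)$ is within $\varepsilon$ of $(\bar a,p)$. So the tuples $(\bar a,p)$ witness the claim for $k+1$. ∎

## 3. Shells

We now construct the colouring. Its classes are unions of shells determined by an increasing chain of subgroups. The prototype is the partition of a discrete group into thick sets, as in Malykhin and Protasov [7]. Here the classes must also be uniformly separated. Theorem 1.1 will be derived from the following statement.

**Theorem 3.1.** *Suppose that $G$ is not $\mu$-boundedly generated, and let $K\le G$ have size at most $\mu$. Then there are a length, a number $\delta>0$, and thick sets $(T_i)_{i<\mu}$ such that $KT_i=T_i$ for all $i$, and $d(T_i,T_j)\ge\delta$ whenever $i\ne j$.*

*Proof of Theorem 1.1 using Theorem 3.1.* Suppose that $G$ is neither precompact nor ambitable. By Lemma 2.4(b), it is enough to find an infinite $\mu$ such that $G$ is $\mu$-boundedly generated but not $\mu$-narrow. Assume that there is no such $\mu$.

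Fix a length $\ell$ without a universal function, enlarged so that $\kappa_\ell(1)$ is infinite. No length $\ell'\ge\ell$ has a universal function. By Lemma 2.4(a), whenever $\ell'\ge\ell$ and $r\le1$, there is $r'<r$ with $\kappa_{\ell'}(r')>\kappa_{\ell'}(r)$. So $G$ is not $\kappa_{\ell'}(r)$-narrow, and our assumption gives:

$(*)$ If $\ell'\ge\ell$ and $r\le1$, then $\mu=\kappa_{\ell'}(r)$ is infinite and $G$ is not $\mu$-boundedly generated.

We construct $f_n\in\mathrm{LUC}(G)$ with $\|f_{n+1}-f_n\|_\infty\le2^{-n}$ and the following property:

$(\dagger)_n$ For every $u\in\mathrm{Lip}(\ell)$ and finite $F$, there is $z$ with $|f_n(zx)-u(x)|\le2^{-n}$ for all $x\in F$.

The uniform limit of the $f_n$ will be $\ell$-universal, which is a contradiction. Start with $f_0=0$.

Given $f_n$, put $\theta=2^{-n-3}$ and $\eta=\theta/9$. Choose a length $\ell'\ge\ell$, with pseudometric $d'$, such that
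$$d'(x,y)<\theta\quad\Longrightarrow\quad|f_n(x)-f_n(y)|\le\theta.$$
Let $P$ be a set of size $\mu=\kappa_{\ell'}(\eta)$ such that every point of $G$ is at $d'$-distance less than $\eta$ from a point of $P$.

There is a subgroup $K$ of size at most $\mu$ with the following closure property. Whenever $\bar a,\bar b$ are finite tuples from $P$ of the same length, and some $g\in G$ satisfies $d'(ga_j,b_j)<2\eta$ for all $j$, some $g\in K$ does. By $(*)$, Theorem 3.1 gives $K$-invariant thick sets $(T_i)_{i<\mu}$ which are $\delta$-separated for the pseudometric $d''$ of some length.

List as $(Q_i,q_i)_{i<\mu}$ all pairs in which $Q_i\subseteq P$ is finite and nonempty and $q_i\colon Q_i\to\mathbb Q\cap[-2^{-n},2^{-n}]$. Writing $s_+=\max\{s,0\}$, define
$$c_i(x)=\min\Bigl\{2^{-n},\ \min_{b\in Q_i}\Bigl(q_i(b)+\frac2\eta\bigl(d'(x,b)-3\eta\bigr)_+\Bigr)\Bigr\}$$
and
$$c(x)=\sum_{i<\mu}c_i(x)\Bigl(1-\frac3\delta\,d''(x,T_i)\Bigr)_+.$$
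The summands are Lipschitz for $d'+d''$ with a common constant. The sets on which they are nonzero are $\delta/3$-separated for $d''$. Hence $c\in\mathrm{LUC}(G)$ and $|c|\le2^{-n}$. Put $f_{n+1}=f_n+c$.

To verify $(\dagger)_{n+1}$, fix $u$ and a nonempty finite $F$. Take $z$ as in $(\dagger)_n$, and let
$$R(x)=u(x)-f_n(zx)\qquad(x\in F).$$
If $x,x'\in F$ and $d'(x,x')<9\eta$, then $|R(x)-R(x')|\le2\theta$.

For $x\in F$ choose $b_x\in P$ with $d'(zx,b_x)<\eta$. There is $i<\mu$ such that $Q_i=\{b_x:x\in F\}$ and, for each $b\in Q_i$, the number $q_i(b)$ is within $\theta$ of $R(x')$ for some $x'\in F$ with $b_{x'}=b$.

Since $T_i$ is thick, we have $z'F\subseteq T_i$ for some $z'$. Choose $a_x\in P$ with $d'(z'x,a_x)<\eta$. The element $z(z')^{-1}$ moves each $a_x$ to within less than $2\eta$ of $b_x$, so some $h\in K$ does the same. For $y=hz'$ we obtain
$$yF\subseteq T_i,\qquad d'(yx,b_x)<3\eta,\qquad d'(yx,zx)<4\eta\qquad(x\in F).$$

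Fix $x\in F$ and consider the inner minimum defining $c(yx)=c_i(yx)$.

- The point $b_x$ contributes exactly $q_i(b_x)\le2^{-n}$.
- A point $b$ with $d'(yx,b)\ge4\eta$ contributes at least $1$, and can be ignored.
- Suppose that $d'(yx,b)<4\eta$, and let $x'$ be associated with $b$ as above. Then $d'(x,x')<4\eta+4\eta+\eta$, so $|q_i(b)-R(x)|\le3\theta$.

The last case includes $b=b_x$. It follows that $|c(yx)-R(x)|\le3\theta$. Also $|f_n(yx)-f_n(zx)|\le\theta$. Therefore
$$|f_{n+1}(yx)-u(x)|\le4\theta=2^{-n-1}.\qquad∎$$

It remains to prove Theorem 3.1. Fix a length witnessing that $G$ is not $\mu$-boundedly generated. For a subgroup $H$ and a nonempty tuple $t=(t_1,\dots,t_n)$ of positive reals, put
$$W(H,t)=H\,B(t_1)\,H\,B(t_2)\cdots H\,B(t_n).$$
Call $t$ *short* if $t_1+\dots+t_n<1/2$.

Among all pairs $(H,t)$ with $t$ short and $W(H,t)$ thick, fix one for which $\kappa=|H|$ is least. Such pairs exist, since we may take $H=G$. Choose $\delta>0$ with $t_1+\dots+t_n+2\delta<1/2$, and put
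$$t^+=(t_1,\dots,t_{n-1},t_n+\delta).$$

**Lemma 3.2.** $\kappa>\mu$.

*Proof.* Write $W=W(H,t)$. For every $g\in G$ there is $z$ with $z,zg\in W$, so $G=W^{-1}W$. This expresses $G$ as a product of copies of $H$ and of balls whose radii sum to less than $1$. By the choice of the length, $|H|>\mu$. ∎

The next lemma is the key step. A single finite set of translations moves every $k$-tuple away from a given smaller word, and this costs only the arbitrarily small increment $\delta$ in the radii.

**Lemma 3.3.** *For every subgroup $L$ with $|L|<\kappa$ and every $k\ge1$, there is a finite set $E(L,k)\subseteq G$ with the following property. For all $x_1,\dots,x_k\in G$, there is $e\in E(L,k)$ such that*
$$ex_1,\dots,ex_k\notin W(L,t^+).$$

*Proof.* Put $S=W(L,t^+)$ and suppose that the lemma fails. For every finite $E\subseteq G$, choose $x_1^E,\dots,x_k^E$ such that each $e\in E$ satisfies $ex_j^E\in S$ for some $j$.

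Let $\mathcal U$ be an ultrafilter on the finite subsets of $G$ which contains $\{E:g\in E\}$ for every $g\in G$. The sets
$$C_j=\bigl\{g\in G:\{E:gx_j^E\in S\}\in\mathcal U\bigr\}\qquad(1\le j\le k)$$
cover $G$. By Lemma 2.1, $DC_j$ is left thick for some $j$ and some finite $D$. Every finite subset of $C_j$ has a right translate inside $S$. Hence $DS$ is left thick.

Let $L'$ be generated by $L\cup D$. Since $\kappa$ is uncountable, $|L'|<\kappa$. The set $W(L',t^+)$ contains $DS$, so its inverse is thick. But
$$W(L',t^+)^{-1}\subseteq W\bigl(L',(t_n+\delta,t_{n-1},\dots,t_1,\delta)\bigr),$$
and the tuple on the right is short. This contradicts the minimality of $\kappa$. ∎

*Proof of Theorem 3.1.* Enumerate $H$ as $(h_\alpha)_{\alpha<\kappa}$, and define an increasing chain of subgroups $(H_\alpha)_{\alpha<\kappa}$ as follows. Put $H_0=K$ and take unions at limits. Let $H_{\alpha+1}$ be generated by $H_\alpha$, $h_\alpha$, and the sets $E(H_\alpha,k)$ for $k\ge1$. By Lemma 3.2 we have $|H_\alpha|\le\mu+|\alpha|<\kappa$ throughout, so Lemma 3.3 applies at each step.

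Define the *shells*
$$S_\alpha=W(H_{\alpha+1},t)\setminus W(H_\alpha,t^+).$$
Both sets in this difference are invariant under left multiplication by $K$, so $KS_\alpha=S_\alpha$.

If $\alpha<\beta$, then
$$S_\alpha B(\delta)\subseteq W(H_\beta,t)B(\delta)\subseteq W(H_\beta,t^+).$$
The last set is disjoint from $S_\beta$. Thus distinct shells are at distance at least $\delta$.

Let $F\subseteq G$ be finite and nonempty, and choose $z$ with $zF\subseteq W(H,t)$. Only finitely many elements of $H$ are needed to witness this inclusion. Hence $zF\subseteq W(H_\alpha,t)$ for all sufficiently large $\alpha<\kappa$.

For each such $\alpha$, Lemma 3.3 gives $e\in E(H_\alpha,|F|)$ with $ezF\cap W(H_\alpha,t^+)=\emptyset$. As $e\in H_{\alpha+1}$, we also have $ezF\subseteq W(H_{\alpha+1},t)$. So every sufficiently late shell contains a translate of $F$.

Finally, partition $\kappa$ into unbounded sets $(I_i)_{i<\mu}$ and put
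$$T_i=\bigcup_{\alpha\in I_i}S_\alpha.$$
These sets are thick, $K$-invariant and $\delta$-separated. ∎

## 4. Balanced groups and central extensions

Let $\mathcal C$ be the class of groups $G$ such that, for every infinite $\mu$, if $G$ is $\mu$-boundedly generated then $G$ is $\mu$-narrow. By Theorem 1.1, every group in $\mathcal C$ is precompact or ambitable. Corollary 1.3 therefore follows by induction on $n$ from the next lemma.

**Lemma 4.1.** *Every balanced group belongs to $\mathcal C$. If $Z$ is a closed central subgroup of $G$ and $G/Z\in\mathcal C$, then $G\in\mathcal C$.*

*Proof.* Suppose that $G$ is $\mu$-boundedly generated, and let $V$ be a neighbourhood of $1$. Choose a length with $B(1)\subseteq V$, and write
$$G=H\,B(t_1)\cdots H\,B(t_n)\,H,\qquad |H|\le\mu,\qquad\sum_i t_i<1.$$

If $G$ is balanced, the length may be chosen invariant under conjugation. The balls then commute with $H$ as sets, and $G=HB(1)\subseteq HV$.

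Now let $Z$ be closed and central, with $G/Z\in\mathcal C$. Lengths on $G/Z$ pull back to $G$, so $G/Z$ is $\mu$-boundedly generated, and hence $\mu$-narrow. Fix $\eta>0$ with $\sum_i t_i+2n\eta<1$.

For $g\in G$, choose a neighbourhood $U\subseteq B(\eta)$ of $1$ with $g^{-1}Ug\subseteq B(\eta)$. Choose also a set $P$ of size at most $\mu$ with $G=PZU$. Let $v\in B(s)$, and write $v=pzu$ with $p\in P$, $z\in Z$ and $u\in U$. Since $z=p^{-1}vu^{-1}$ is central,
$$vg=pgz\,(g^{-1}ug)=(pgp^{-1})\,v\,u^{-1}(g^{-1}ug)\in(pgp^{-1})\,B(s+2\eta).$$

Taking unions over $g$, we see that for every set $A$ of size at most $\mu$ there is a set $A'$ of size at most $\mu$ with
$$B(s)A\subseteq A'B(s+2\eta).$$
Apply this $n$ times to the expression for $G$, working from right to left. We obtain a set $A''$ of size at most $\mu$ with
$$G=A''B\Bigl(\sum_i t_i+2n\eta\Bigr)\subseteq A''V.$$
Thus $G$ is $\mu$-narrow. ∎
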